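\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\had}{\mathrm{had}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Treewidth is linear in the Hadwiger number\\ when a planar induced minor is excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Hadwiger number} of a graph is the order of its largest complete minor. We prove that for every planar graph $H$, the graphs that exclude $H$ as an induced minor have treewidth at most linear in their Hadwiger number. This confirms a conjecture of Campbell et al. We also show that, for an arbitrary excluded induced minor, average degree $d$ forces a complete minor of order $\Omega(d)$. Both proofs start from an induced version of the argument used by Bousquet et al.\ to bound the order of shallow brambles.
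\end{abstract}

\section{Introduction}

Campbell, Davies, Distel, Frederickson, Gollin, Hendrey, Hickingbotham, Wiederrecht, Wood and Yepremyan~\cite{C24} studied the graph classes in which complete minors are the only cause of large treewidth. Let $\tw(G)$ be the treewidth of a graph $G$, and let $\had(G)$ be the largest $t$ such that $K_t$ is a minor of $G$. We always have $\had(G)\le \tw(G)+1$, while grids show that there is no converse inequality in general. A hereditary class $\mathcal{C}$ is \emph{$(\tw,\had)$-bounded} if there is a function $f$ such that
\[
\tw(G)\le f(\had(G))\qquad\text{for every } G\in\mathcal{C}.
\]
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Otherwise $G$ is \emph{$H$-induced-minor-free}. It is shown in~\cite{C24} that a hereditary class is $(\tw,\had)$-bounded exactly when it excludes some planar graph as an induced minor. The function $f$ obtained there comes from the Grid Minor Theorem and grows like a ninth power, up to logarithmic factors. The authors conjectured that it can always be taken to be linear.

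\begin{conj}[\cite{C24}]\label{conj:main}
For every planar graph $H$ there is a constant $c$ such that every $H$-induced-minor-free graph $G$ satisfies $\tw(G)\le c\cdot\had(G)$.
\end{conj}

They verified the conjecture for outer-string graphs, for their analogues on surfaces, and for low-rank perturbations of circle graphs. Very recently, Dallard, Gollin and Munaro~\cite{DGM26} obtained a quasi-linear bound for classes with dominated balanced separators.

In this paper we prove Conjecture~\ref{conj:main}. We pass through the parameter
\[
\nabla(G):=\max\left\{\frac{|E(J)|}{|V(J)|}: J\text{ is a non-empty minor of }G\right\},
\]
and show separately that $\nabla(G)=O(\had(G))$ and that $\tw(G)=O(\nabla(G))$. The first bound holds for every excluded induced minor, planar or not; see Theorem~\ref{thm:main}.

Our starting point is the work of Bousquet, Cames van Batenburg, Esperet, Joret and Micek~\cite{BCEJM25} on brambles whose elements have bounded radius. To hit such a bramble, they take a model of a complete graph with small branch sets that misses as few bramble elements as possible. Every branch set then has a private element, and these elements provide short paths from which one more branch set can be built. We run this argument with an induced model of $H$, and with domination in place of hitting. We apply the resulting lemma twice: to stars of large weight when we bound $\nabla(G)$, and to balls of increasing radii in an auxiliary graph when we bound $\tw(G)$.

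\subsection*{Related work}
The argument of~\cite{BCEJM25} is a relative of the separator theorems of Alon, Seymour and Thomas~\cite{AST90} and of Plotkin, Rao and Smith~\cite{PRS94}. Separators in induced-minor-free graphs are studied in~\cite{KL24,DRSW26,FKLL26}. Our Lemmas~\ref{lem:key} and~\ref{lem:split} are tools of the same kind, and we prove them in the form we need. The proof of Lemma~\ref{lem:split} uses ball growing as in Leighton and Rao~\cite{LR99}. Dvo\v{r}\'ak~\cite{Dvo22} earlier used the argument of~\cite{PRS94} at several scales, for a different problem.

Finding an induced minor by sampling paths is an idea of Korhonen and Lokshtanov~\cite{KL24}. Rerouting one linkage along another and then slicing it comes from proofs of the Grid Minor Theorem, in particular those of Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT99} and of Chuzhoy and Tan~\cite{CT21}. We do not use the Grid Minor Theorem itself.

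\subsection*{Organization of the paper}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:res} recalls the known bounds and states ours, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:ccl} lists some questions.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple. The closed neighborhood of a vertex set $X$ is $N[X]$, and $X$ \emph{touches} $Y$ if $N[X]\cap Y\neq\emptyset$. A non-empty set $X$ is \emph{connected} if $G[X]$ is, and its \emph{radius} is that of $G[X]$. A \emph{star} is a connected set of radius at most $1$; it need not induce a tree. A \emph{depth-$r$ bramble} is a family of pairwise touching connected sets of radius at most $r$. We often identify a path with its vertex set.

An \emph{induced model} of $H$ in $G$ is a family $(X_v)_{v\in V(H)}$ of disjoint connected sets such that distinct $X_u,X_v$ touch if and only if $uv\in E(H)$. Such a model exists exactly when $H$ is an induced minor of $G$.

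An \emph{$H$-pattern} consists of connected sets $X_v$ for $v\in V(H)$ and $Y_e$ for $e\in E(H)$, such that $X_v$ touches $Y_e$ whenever $v$ is an end of $e$, and no other two of these sets touch. An $H$-pattern gives an induced model of $H$: for each edge $e=uv$, add to $X_u$ the interior of a shortest $X_u$--$X_v$ path in $G[X_u\cup Y_e\cup X_v]$.

A \emph{packing} is a family $\cQ$ of disjoint connected sets, and $V(\cQ)$ is their union. Contracting these sets shows that
\begin{equation}\label{eq:sparse}
\text{at most $\nabla(G)\cdot|\cQ|$ pairs of distinct members of a packing $\cQ$ touch.}
\end{equation}
A pair $(\cP,\cQ)$ of packings is \emph{$\delta$-dense} if at least $\delta|\cP||\cQ|$ of the pairs in $\cP\times\cQ$ touch. Here members of $\cP$ may intersect members of $\cQ$.

A \emph{linkage from $A$ to $B$} is a set of disjoint paths, each with its first vertex in $A$ and its last vertex in $B$. Its \emph{order} is the number of paths. A set $W$ is \emph{well-linked} if for all $A,B\subseteq W$ with $|A|=|B|$ there is a linkage of order $|A|$ from $A$ to $B$. Every graph $G$ has a well-linked set of size at least $\tw(G)+1$; see~\cite{Ree97,ST93}.

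Given a packing $\cQ$, an edge is \emph{free} if its two ends lie in the same member of $\cQ$. The \emph{cost} of a linkage is the pair (number of non-free edges, number of edges), ordered lexicographically. Let $\cP$ be a linkage whose first and last vertices form the sets $A$ and $B$. The pair $(\cP,\cQ)$ is \emph{tight} if $\cP$ has minimum cost among the linkages of order $|\cP|$ from $A$ to $B$ in $G[V(\cP)\cup V(\cQ)]$. We note two facts.
\begin{itemize}
\item Every linkage $\cP_0$ can be \emph{tightened along $\cQ$}: by minimizing the cost, we get a linkage $\cP$ inside $V(\cP_0)\cup V(\cQ)$, with the same sets of first and last vertices, such that $(\cP,\cQ)$ is tight.
\item If $(\cP,\cQ)$ is tight, then each path of $\cP$ is induced. Indeed, using a chord lowers the cost, since the chord is free whenever all edges of the subpath it replaces are free.
\end{itemize}

\section{Main results}\label{sec:res}

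We first recall the known general bounds.

\begin{thm}[\cite{Kos84,Tho84,C24}]\label{thm:known}
Let $G$ be a graph and let $t=\had(G)\ge2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\nabla(G)=O(t\sqrt{\log t})$, and this is best possible.
\item If $G$ excludes a fixed planar graph as an induced minor, then $\tw(G)=O(t^9\operatorname{polylog}t)$.
\end{enumerate}
\end{thm}

We show that both bounds become linear when an induced minor is excluded.

\begin{thm}\label{thm:main}
For every graph $H$ there is a constant $c$ such that every $H$-induced-minor-free graph $G$ satisfies the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\nabla(G)\le c\cdot\had(G)$.
\item If $H$ is planar, then $\tw(G)\le c\cdot\nabla(G)$.
\end{enumerate}
\end{thm}

The two items together prove Conjecture~\ref{conj:main}. With the characterization from~\cite{C24}, they give the following.

\begin{cor}
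In every hereditary $(\tw,\had)$-bounded class, $\tw(G)=O(\had(G))$.
\end{cor}

\section{The proofs}\label{sec:proof}

We begin with the induced version of the argument of~\cite{BCEJM25} and two of its consequences. The two items of Theorem~\ref{thm:main} are then proved in turn.

\subsection*{Dominating shallow brambles}

\begin{lem}\label{lem:key}
Let $H$ have $h$ vertices, let $G$ be $H$-induced-minor-free, and let $\cF$ be a family of connected sets of radius at most $r$, where $r\ge1$. Then there is a set $Z$ of at most $4h^2r$ vertices such that either $Z$ touches every member of $\cF$, or two members of $\cF$ lie in $G-N[Z]$ at distance more than $r$ in this graph.

In particular, if $\cF$ is a depth-$r$ bramble then $Z$ touches all its members.
\end{lem}
\begin{proof}
Suppose that there is no such set. Consider the induced models $\cM=(X_v)_{v\in I}$ of the graphs $H[I]$, for $I\subseteq V(H)$, whose branch sets have at most $4hr$ vertices each. The empty model is one of them. Let $R(\cM)$ be the set of members of $\cF$ that touch no branch set, and choose $\cM$ with $(|R(\cM)|,|I|)$ lexicographically minimum. By our assumption there is some $F\in R(\cM)$. Let $x$ be a center of $F$. As $G$ is $H$-induced-minor-free, there is also some $u\in V(H)\setminus I$.

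Let $v\in I$, and let $Z_v$ be the union of the branch sets other than $X_v$. By minimality, removing $X_v$ enlarges $R(\cM)$. Hence some $F_v\in\cF$ touches $X_v$ but not $Z_v$. Both $F$ and $F_v$ lie in $G-N[Z_v]$, so by our assumption their distance in this graph is at most $r$. Thus $G-N[Z_v]$ has a path of length at most $r+r+2r$ from $x$ to $N[X_v]$. Let $P_v$ be a shortest one. Since $x\notin N[X_v]$, the path $P_v$ is disjoint from $X_v$.

Let $X_u$ consist of $x$ and of the paths $P_v$ for the neighbors $v\in I$ of $u$ in $H$. This set is connected, is disjoint from the other branch sets, and has at most $1+4r(h-1)\le4hr$ vertices. It touches $X_v$ exactly when $uv\in E(H)$. It also touches $F$, so adding it to $\cM$ decreases $|R(\cM)|$, a contradiction.
\end{proof}

\begin{lem}\label{lem:scatter}
For every graph $H$ and all integers $m,r\ge1$ there is an integer $g=g(H,m,r)$ with the following property. If $\cF$ is a family of stars in an $H$-induced-minor-free graph $G$, then there is a set $Z$ of at most $g$ vertices such that either $Z$ touches every member of $\cF$, or $m$ members of $\cF$ lie in $G-N[Z]$ at pairwise distance more than $r$ in this graph.
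\end{lem}
\begin{proof}
For $m=1$ take $Z=\emptyset$. To pass from $m$ to $m+1$, apply the statement for $m$ and $2r+3$. We may assume that this gives a set $Z$ and members $F_1,\dots,F_m$ at pairwise distance more than $2r+3$ in $G':=G-N[Z]$.

Let $\cF_i$ consist of the members that lie in $G'$ within distance $r$ of $F_i$. If some member lying in $G'$ belongs to no $\cF_i$, we are done. Otherwise, let $G_i$ be the subgraph of $G'$ induced by the vertices within distance $2r+2$ of $F_i$, and let $Z_i$ be given by Lemma~\ref{lem:key} for $\cF_i$ in $G_i$. If each $Z_i$ touches all of $\cF_i$, then $Z\cup Z_1\cup\dots\cup Z_m$ touches all of $\cF$.

So assume that for some $i$, two members $F,F'\in\cF_i$ are at distance more than $r$ in $G_i-N[Z_i]$. All their vertices are within distance $r+2$ of $F_i$ in $G'$. Hence every path of $G'$ of length at most $r$ between them stays in $G_i$, and their distance is also more than $r$ in $G'-N[Z_i]$. For $j\neq i$, the star $F_j$ does not touch $Z_i$ and is at distance more than $r$ from $F$ and $F'$ in $G'$. Thus $Z\cup Z_i$ is as required.
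\end{proof}

\begin{lem}\label{lem:split}
For every graph $H$ there is an integer $g\ge1$ with the following property. If $G$ is $H$-induced-minor-free and $W\subseteq V(G)$ has size at least $2$, then there are a set $Z$ of at most $g$ vertices and disjoint sets $A,B\subseteq W$ of size at least $|W|/8$ such that $G-N[Z]$ has no $A$--$B$ path of length at most $2$.
\end{lem}
\begin{proof}
Let $h=|V(H)|$ and $\eta_r=(8/9)^{\lfloor r/2\rfloor-2}$. Choose $r_0\ge4$ such that
\[
\sum_{r\ge r_0}4h^2(r+1)\,\eta_r\le\tfrac18,
\]
and put $g=4h^2r_0$. Call a set \emph{big} if it contains more than half of $W$. In any induced subgraph of $G$, the big connected sets of radius at most $r$ form a depth-$r$ bramble. By Lemma~\ref{lem:key}, there is a set $Z$ of size at most $g$ such that $G':=G-N[Z]$ has no big connected set of radius at most $r_0$.

We will discard some vertices of $W$ and partition the others into \emph{clusters}, so that no cluster is big and no path of length at most $2$ in $G'$ joins two clusters. Each vertex of $W\cap N[Z]$ is a cluster by itself. The other vertices of $W$ are initially \emph{active}.

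We proceed in phases $r=r_0,r_0+1,\dots$. Let $G_r$ be the subgraph of $G'$ induced by the vertices that are active at the start of phase $r$ and their neighbors. We maintain that $G_r$ has no big connected set of radius at most $r$.

In phase $r$, Lemma~\ref{lem:key} gives a set $Z_r\subseteq V(G_r)$ of size at most $4h^2(r+1)$ that touches every big connected set of radius at most $r+1$ in $G_r$. We treat the vertices $z\in Z_r$ one at a time. Let $q=\lfloor r/2\rfloor$, and for $1\le i\le q$ let $S_i$ be the set of currently active vertices within distance $2i$ of $z$ in $G_r$. None of these sets is big. For some $i<q$ we have
\[
|S_{i+1}\setminus S_i|\le |S_i|/8+\eta_r|W|,
\]
as otherwise $|S_q|\ge(9/8)^{q-2}|S_2|>(9/8)^{q-2}\eta_r|W|=|W|$. Make $S_i$ a cluster, discard $S_{i+1}\setminus S_i$, and deactivate $S_{i+1}$. A path of length at most $2$ in $G'$ between active vertices lies in $G_r$, so no such path joins $S_i$ to a vertex that stays active.

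After the phase, every active vertex is at distance more than $2$ from $Z_r$ in $G_r$. Hence $V(G_{r+1})$ does not touch $Z_r$, and the invariant is preserved. Once $r\ge|V(G)|$, no component of $G_r$ is big. We then stop, and the active vertices of each component form one more cluster.

At most $|W|/8+|W|/8$ vertices were discarded. Add clusters to $A$ until $|A|\ge|W|/8$, and let $B$ be the union of the other clusters. Then $|A|<5|W|/8$, so $|B|\ge|W|/8$.
\end{proof}

\subsection*{From dense minors to complete minors}

The next lemma reduces Theorem~\ref{thm:main}(i) to almost complete graphs. Its first step is due to Mader~\cite{Mad68}.

\begin{lem}\label{lem:dense}
For every $\varepsilon>0$ there is $c>0$ such that every graph $G$ with $\nabla(G)$ sufficiently large has an induced minor with $n\ge c\cdot\nabla(G)$ vertices and minimum degree at least $(1-\varepsilon)n$.
\end{lem}
\begin{proof}
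Let $d=\lfloor\nabla(G)\rfloor$, and take a minimal non-empty minor of $G$ with at least $d$ times as many edges as vertices. Its minimum degree is between $1$ and $2d$, and each of its edges lies in at least $d$ triangles. So the neighbors of a vertex of minimum degree induce a graph $J$ with at most $2d$ vertices and minimum degree at least $d$.

If deleting at most $d/3$ vertices disconnects $J$, replace $J$ by a smallest resulting component. This component has at most $d$ vertices and minimum degree at least $2d/3$, so any two non-adjacent vertices in it have more than $d/3$ common neighbors. In both cases $J$ has at most $2d$ vertices, has minimum degree at least $2d/3$, and stays connected after deleting any set $U$ of at most $d/3$ vertices.

Given such a set $U$, each vertex of $J$ is adjacent to at least a sixth of the vertices of $J-U$. Hence $J-U$ has diameter less than $18$. Moreover, for any $q\ge1$, a greedy choice gives at most $q$ vertices of $J-U$ that dominate all but at most $2d(5/6)^q$ vertices of $J$. They lie in a connected set of $J-U$ of size at most $18q$. Repeating this, we obtain $n=\lfloor d/(54q)\rfloor$ disjoint connected sets, each of which touches all but at most $2d(5/6)^q$ of the others. If $q$ is large in terms of $\varepsilon$ and $d$ is large in terms of $q$, this number is at most $\varepsilon n-1$. Contract the corresponding sets of $G$ and delete all other vertices.
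\end{proof}

In an almost complete graph we will find a bramble of linear order whose elements have bounded size. The difficulty is that the sets given by Lemma~\ref{lem:scatter} may use the same few vertices again and again. We therefore let the construction depend on a vector $\lambda$, whose large coordinates mark the vertices to be avoided, and we choose $\lambda$ with Brouwer's fixed point theorem.

\begin{thm}\label{thm:density}
For every graph $H$ there is a constant $c$ such that every $H$-induced-minor-free graph $G$ satisfies
\[
\nabla(G)\le c\cdot\had(G).
\]
\end{thm}
\begin{proof}
Let $h=|V(H)|$ and let $e_1,\dots,e_p$ be the edges of $H$. By enlarging $H$, we may assume that $p\ge1$. With $g$ as in Lemma~\ref{lem:scatter}, set
\begin{gather*}
L=3p,\qquad m=h+2p^2+p,\qquad g=g(H,m,4),\\
s=1+2Lg,\qquad s'=(h+p)s+6p,\qquad \tau=s+s'+Lm.
\end{gather*}
By Lemma~\ref{lem:dense}, we may assume that $G$ has $n$ vertices and that any set of at most $\tau$ vertices has more than $n/2$ common neighbors. It is enough to prove that $\had(G)\ge n/(\tau^2(L+5))$.

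Let $\Lambda$ be the simplex of all $\lambda\colon V(G)\to\mathbb{R}_{\ge0}$ with sum $n$, equipped with the maximum norm. For $\lambda\in\Lambda$, fewer than $n/2$ vertices have $\lambda(v)>2$. Hence any set of at most $\tau$ vertices has a common neighbor $a$ with $\lambda(a)\le2$. For an integer $j\ge0$, a vertex $v$, a star $K$ and a vertex set $S$, define
\begin{align*}
W_j(\lambda)&=\{u:\lambda(u)<j+3\}, &
w_\lambda(v)&=\min\{1,\max\{0,3-\lambda(v)\}\},\\
\nu_\lambda(K)&=|K|\cdot\min_{v\in K}w_\lambda(v), &
\kappa_\lambda(S)&=\max\{\nu_\lambda(K):K\text{ is a star not touching }S\},
\end{align*}
where the maximum of the empty set is $0$. Both $\nu_\lambda(K)$ and $\kappa_\lambda(S)$ are $n$-Lipschitz functions of $\lambda$.

\medskip\noindent\emph{Step 1: Gadgets.}
For each $\lambda\in\Lambda$ we fix a \emph{gadget}. It consists of a \emph{root} $a$ with $\lambda(a)\le2$ and, for each \emph{level} $j\in\{1,\dots,L\}$, of sets $B_j,Q_j$ and stars $K_{j,1},\dots,K_{j,m}$ such that:
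\begin{enumerate}[label=(\alph*)]
\item $B_j$ and $Q_j$ are subsets of $W_j(\lambda)$ of size at most $g$, and $a$ is adjacent to all their vertices;
\item $B_j$ minimizes $\kappa_\lambda$ among the subsets of $W_j(\lambda)$ of size at most $g$;
\item $a\in K_{j,i}\subseteq W_0(\lambda)$ and $\nu_\lambda(K_{j,i})\ge\kappa_\lambda(B_j)+\frac1{2n}$ for every $i$;
\item a star contained in $W_j(\lambda)$ that does not touch $Q_j\cup\{a\}$ touches $K_{j,i}$ for at most one $i$.
\end{enumerate}
To construct it, choose each $B_j$ as in (b) and put $\theta_j=\kappa_\lambda(B_j)$. If $\theta_j<1/2$, let $Q_j=\emptyset$. If $\theta_j\ge1/2$, consider the stars $K$ with $\nu_\lambda(K)\ge\theta_j$. They lie in $W_0(\lambda)$, and by (b) no set of at most $g$ vertices of $W_j(\lambda)$ touches all of them. So Lemma~\ref{lem:scatter}, applied in $G[W_j(\lambda)]$, gives a set $Q_j$ and $m$ such stars $K'_{j,1},\dots,K'_{j,m}$ at pairwise distance more than $4$ in $G[W_j(\lambda)]-N[Q_j]$.

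Now choose $a$ with $\lambda(a)\le2$ adjacent to all vertices of all sets $B_j$ and $Q_j$, and to a center of each $K'_{j,i}$. If $\theta_j<1/2$, put $K_{j,i}=\{a\}$; then (c) and (d) are immediate. Otherwise put $K_{j,i}=K'_{j,i}\cup\{a\}$. We have $a\notin K'_{j,i}$, because $a$ has a neighbor in each of the other $m-1\ge1$ stars $K'_{j,i'}$. As $w_\lambda(a)=1$, it follows that $\nu_\lambda(K_{j,i})\ge(1+1/n)\theta_j$, which gives (c). A star violating (d) would give a path of length at most $4$ between two of the stars $K'_{j,i}$ in $G[W_j(\lambda)]-N[Q_j]$. So (d) holds too.

The \emph{body} of the gadget is $A_\lambda=\{a\}\cup\bigcup_j(B_j\cup Q_j)$. It has at most $s$ vertices.

Let $\eta=1/(9n^2)$. If $\|\mu-\mu'\|\le2\eta$, then the gadgets of $\mu$ and $\mu'$ are related as follows:
\begin{enumerate}[label=(\alph*),start=5]
\item $W_j(\mu)\subseteq W_{j+1}(\mu')$ for every $j\ge0$;
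\item if $j<j'$, then $B_{j'}(\mu')$ touches every star $K=K_{j,i}(\mu)$.
\end{enumerate}
Property (e) is clear. For (f), properties (b), (c) and (e) give
\[
\kappa_{\mu'}(B_{j'}(\mu'))\le\kappa_{\mu'}(B_j(\mu))\le\kappa_\mu(B_j(\mu))+2\eta n\le\nu_{\mu'}(K)-\tfrac1{2n}+4\eta n<\nu_{\mu'}(K).
\]

\medskip\noindent\emph{Step 2: For every $\lambda\in\Lambda$ there is a set $S_\lambda\subseteq W_{L+1}(\lambda)$ of size at most $s'$ that touches $A_\mu$ whenever $\|\mu-\lambda\|\le\eta$.}

Suppose that this fails for $\lambda$. In this step we only consider gadgets of vectors $\mu$ with $\|\mu-\lambda\|\le\eta$. All their sets lie in $W_{L+1}(\lambda)$, and (e) and (f) apply to any two of them. By assumption, for any set of at most $s'$ vertices of $W_{L+1}(\lambda)$, some gadget has a body that does not touch this set. We will use this to build an $H$-pattern.

First choose a gadget for each $v\in V(H)$, so that no two of their bodies touch. We mark its parts with the superscript $v$. For each edge $e_i$, assign level $3i-2$ to one of its ends and level $3i-1$ to the other. If level $j$ is assigned to $v$, the \emph{candidates} of level $j$ are the stars $K^v_{j,1},\dots,K^v_{j,m}$.

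Go through the assigned levels in decreasing order. For a level $j$ assigned to $v$, we \emph{select} $p$ candidates that touch none of the following stars:
\begin{enumerate}[label=(\arabic*)]
\item the stars $\{a^u\}\cup Q^u_1\cup\dots\cup Q^u_{j-1}$ with $u\neq v$;
\item the stars already selected at higher levels assigned to vertices other than $v$.
\end{enumerate}
This is possible for the following reason. There are at most $h+2p^2$ such stars, and by (e) they lie in the set $W_j$ of the gadget of $v$. None of them touches $Q^v_j\cup\{a^v\}$: the stars in (1) lie in other bodies, and the stars in (2) were themselves selected subject to (1). By (d), each of them rules out at most one of the $m$ candidates.

Next, for $i=1,\dots,p$, we define a star $Y_i$ and paths $P_{3i-2},P_{3i-1}$ with at most three vertices each. Choose a new gadget whose body touches none of the $h$ bodies above and none of the previously defined sets $Y_{i'}$ and $P_j$. These sets have at most $s'$ vertices in total. Let $Y_i$ consist of the root and the set $B_{3i}$ of the new gadget.

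Let $j\in\{3i-2,3i-1\}$ be assigned to $v$. By (d) and (e), each of $Y_1,\dots,Y_{i-1}$ touches at most one candidate of level $j$. So one of the $p$ selected candidates, say $K$, touches none of them. By (f), $Y_i$ touches $K$. Let $P_j$ be a path in $G[K]$ with at most three vertices that starts at $a^v$ and touches $Y_i$.

Finally, let $X_v$ consist of $a^v$ and the paths $P_j$ with $j$ assigned to $v$. By (1), (2) and the choice of the bodies, no two sets $X_v$ touch. No two sets $Y_i$ touch, and $Y_i$ touches $X_v$ for both ends $v$ of $e_i$. Moreover, $Y_i$ touches no root $a^v$ and no earlier path, by the choice of its gadget. It touches no later path either, by the choice of the stars $K$. So we have an $H$-pattern, a contradiction.

\medskip\noindent\emph{Step 3: A fixed point.}
For $\lambda\in\Lambda$, let $T_\lambda$ consist of $A_\lambda\cup S_\lambda$ and a common neighbor $x$ of this set with $\lambda(x)\le2$. Then $T_\lambda$ is a star of size at most $\tau$ contained in $W_{L+1}(\lambda)$. By Step~2, $T_\lambda$ touches $T_\mu$ whenever $\|\lambda-\mu\|\le\eta$.

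Triangulate $\Lambda$ into simplices of diameter at most $\eta$. Map each vertex $\lambda$ of the triangulation to $\frac{n}{|T_\lambda|}\mathbf{1}_{T_\lambda}\in\Lambda$, and extend this map affinely to each simplex. By Brouwer's theorem, it has a fixed point $\lambda^*$. Thus
\[
\lambda^*=\sum_i\pi_i\,\frac{n}{|T_{\lambda_i}|}\,\mathbf{1}_{T_{\lambda_i}},
\]
where the $\lambda_i$ are the vertices of a simplex containing $\lambda^*$ and $(\pi_i)$ is a probability vector. The sets $T_{\lambda_i}$ form a depth-$1$ bramble. Each vertex $v$ in their union has $\lambda^*(v)<L+5$, and therefore
\[
\sum_{i:\,v\in T_{\lambda_i}}\pi_i\le\frac{\tau(L+5)}{n}.
\]
So any set meeting all the $T_{\lambda_i}$ has at least $n/(\tau(L+5))$ vertices. This applies to the union of a maximal subfamily of disjoint sets $T_{\lambda_i}$. That subfamily has at least $n/(\tau^2(L+5))$ members, and it is a model of a complete minor.
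\end{proof}

\subsection*{From treewidth to dense minors}

Every planar graph is a minor of a grid. It is then an induced minor of the $1$-subdivision of that grid, and hence of a larger grid. So to prove Theorem~\ref{thm:main}(ii) we may fix the following setting for the rest of this section: $H$ is the $k\times k$ grid with $k\ge2$, it has $h$ vertices and edges $e_1,\dots,e_p$, the graph $G$ is $H$-induced-minor-free and has an edge, and $d=\lceil\nabla(G)\rceil\le2\nabla(G)$. All constants may depend on $k$.

We first find linearly many disjoint connected sets whose neighborhoods are highly linked.

\begin{lem}\label{lem:hubs}
There is a constant $c>0$ such that if $\tw(G)\ge3$, then $G$ has a packing $\cQ$ with $|\cQ|\ge c\cdot\tw(G)$ in which, for all $X,X'\in\cQ$, there is a linkage of order at least $c\cdot\tw(G)$ from $N[X]$ to $N[X']$.
\end{lem}
\begin{proof}
Let $W$ be a well-linked set of size $t>\tw(G)$. Let $H'$ be the $1$-subdivision of $H$, let $g$ be given by Lemma~\ref{lem:split} for $H'$, and put $b=t/(32g)$. Call a connected set $X$ \emph{heavy} if there is a linkage of order at least $b$ from $N[X]$ to $W$, and \emph{light} otherwise.

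Let $X,X'$ be heavy and let $Y$ be a set of fewer than $b/2$ vertices. In $G-Y$, each of $N[X]$ and $N[X']$ reaches at least $|Y|+1$ vertices of $W$. Since $W$ is well-linked, $G-Y$ has a path from $N[X]$ to $N[X']$. By Menger's theorem, there is a linkage of order at least $b/2$ from $N[X]$ to $N[X']$. It thus suffices to find at least $t/32$ disjoint heavy sets. We may assume that more than half of the singletons of $W$ are light.

Let $G^*$ be the graph whose vertices are the light sets, two of them being adjacent if they touch. By taking unions, an induced model of $H'$ in $G^*$ gives an $H$-pattern in $G$. So $G^*$ is $H'$-induced-minor-free. Apply Lemma~\ref{lem:split} to $G^*$ and the light singletons of $W$. We obtain a family $Z$ of at most $g$ light sets and disjoint sets $A,B\subseteq W$ of size at least $t/16$, such that $G^*-N_{G^*}[Z]$ has no $A$--$B$ path of length at most $2$.

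Take a linkage of order at least $t/16$ from $A$ to $B$ in $G$. As its paths end in $W$, a light set touches fewer than $b$ of them. So at least $t/32$ of the paths touch no member of $Z$. If such a path were light, then together with its two ends it would form an $A$--$B$ path of length $2$ in $G^*-N_{G^*}[Z]$. Hence these paths are heavy.
\end{proof}

\begin{lem}\label{lem:pair}
Let $\delta=1/(10hp)$. For every $C\ge1$ there is $C'$ such that if $\tw(G)\ge C'd$, then $G$ has a tight $\delta$-dense pair $(\cP,\cQ)$ with $|\cP|\ge Cd$ and $|\cQ|\ge C|\cP|$.
\end{lem}
\begin{proof}
Suppose that there is no such pair. We build an $H$-pattern. Let $D$ be a sufficiently large multiple of $2^p$, depending on $C$, and put $s_i=dD^{p+1-i}$ for $1\le i\le p$. Let $C'$ be large in terms of $D$, and let $\cQ$ be the packing from Lemma~\ref{lem:hubs}. For all $X,X'\in\cQ$ and all $i$, fix a linkage $\cL_i(X,X')$ of order $s_i$ from $N[X]$ to $N[X']$ that has been tightened along $\cQ$. By assumption, $(\cL_i(X,X'),\cQ)$ is not $\delta$-dense.

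Choose \emph{hubs} $X_v\in\cQ$ for $v\in V(H)$ independently and uniformly. By~\eqref{eq:sparse}, the probability that some two hubs touch is at most $h^2(2d+1)/|\cQ|<1/2$. For $e_i=uv$, the expected fraction of the paths of $\cL_i(X_u,X_v)$ that touch one of the other hubs is at most $h\delta$. By Markov's inequality, this fraction exceeds $1/2$ for some $i$ with probability at most $2hp\delta<1/2$. Fix a choice of hubs for which neither event occurs.

For $e_i=uv$, an \emph{$e_i$-path} is a path from $N[X_u]$ to $N[X_v]$ that touches no other hub and whose interior touches no hub at all. Any path that touches exactly the hubs $X_u$ and $X_v$ contains an $e_i$-path. So for each $j$ we have a linkage $\cL_j$ consisting of $s_j/2$ $e_j$-paths.

We now choose an $e_i$-path $Y_i$ for $i=1,\dots,p$. At the start of step $i$, the following holds for every $j\ge i$: the linkage $\cL_j$ consists of $s_j/2^i$ $e_j$-paths, none of which touches $Y_1,\dots,Y_{i-1}$.

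Let $N=|\cL_i|$ and let $\mathcal{I}$ be the packing formed by the non-empty interiors of the paths of $\cL_i$. Consider $j>i$ and let $s=|\cL_j|$, so that $N\ge Ds$ and $s\ge dD/2^p$. If $|\mathcal{I}|\ge\delta N$, tighten $\cL_j$ along $\mathcal{I}$. By assumption, the resulting pair is not $\delta$-dense. Since $V(\mathcal{I})$ touches no hub and none of $Y_1,\dots,Y_{i-1}$, we can shorten the new paths to $e_j$-paths, and the invariant still holds. If $|\mathcal{I}|<\delta N$, leave $\cL_j$ as it is.

In both cases, at most $\delta Ns$ pairs in $\mathcal{I}\times\cL_j$ touch. It remains to account for the ends of the paths of $\cL_i$. These touch hubs, so an end that lies on a path of $\cL_j$ is an end of that path. There are at most $2s$ such vertices. The other ends, taken as singletons, form a packing together with $\cL_j$. By~\eqref{eq:sparse} and the choice of $D$, the number of touching pairs in $\cL_i\times\cL_j$ is at most
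\[
\delta Ns+2s^2+d(2N+s)\le2\delta Ns.
\]
As $4\delta p<1$, some path $Y_i\in\cL_i$ touches at most half of the paths of $\cL_j$ for every $j>i$. Keep half of each $\cL_j$, consisting of paths that do not touch $Y_i$. After step $p$, the hubs and the paths $Y_i$ form an $H$-pattern, a contradiction.
\end{proof}

Tightness lets us cut a dense pair into many disjoint dense pieces.

\begin{lem}\label{lem:slice}
For every $\delta\in(0,1)$ and every integer $M\ge1$ there is $C$ with the following property. Let $(\cP,\cQ)$ be tight and $\delta$-dense, with $|\cP|\ge Cd$ and $|\cQ|\ge C|\cP|$. Then each $P\in\cP$ can be split into consecutive, possibly empty, \emph{segments} $P^1,\dots,P^M$, and there are disjoint subfamilies $\cQ_1,\dots,\cQ_M$ of $\cQ$, such that for every $j$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\delta|\cQ|/(4M)\le|\cQ_j|\le|\cQ|/M$;
\item every $Q\in\cQ_j$ is disjoint from all segments $P^i$ with $i\neq j$;
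\item every $Q\in\cQ_j$ touches at least $\delta|\cP|/4$ of the segments $P^j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s=|\cP|$ and $N=|\cQ|$, and let $A$ and $B$ be the sets of first and last vertices of $\cP$. Let $U$ be the union of the paths of $\cP$ and the graphs $G[Q]$ for $Q\in\cQ$.

A \emph{cut} is a set $X$, consisting of one vertex from each path of $\cP$, that separates $A$ from $B$ in $U$. The separation condition says that no path of $U$ with interior outside $V(\cP)$ joins a vertex preceding $X$ on its path to a vertex following $X$ on its path. Order the cuts by comparing them along each path. The pathwise minimum $X\wedge Y$ of two cuts is a cut, since a vertex preceding it precedes both $X$ and $Y$, and a vertex following it follows one of them. By symmetry, the pathwise maximum $X\vee Y$ is a cut. Fix a maximal chain of cuts $A=X_0<X_1<\dots<X_\ell=B$.

We claim that every $Q\in\cQ$ that meets a path $P\in\cP$ meets some $X_i$. Suppose not, and let $y$ be the first vertex of $P$ in $Q$. Then $y$ lies strictly between $X_i$ and $X_{i+1}$ for some $i$, and the edge $e$ of $P$ entering $y$ is not free. All non-free edges of $U$ belong to $\cP$. So by tightness, $U-e$ has no linkage of order $s$ from $A$ to $B$. By Menger's theorem, $A$ is separated from $B$ in $U-e$ by $s-1$ vertices, one on each path other than $P$. Adding $y$ gives a cut $Y$. The cut $(Y\vee X_i)\wedge X_{i+1}$ contains $y$, so it lies strictly between $X_i$ and $X_{i+1}$. This contradicts maximality and proves the claim.

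We use the following consequence of~\eqref{eq:sparse}: if a packing is split into two parts, and each member of the first part touches at least $2d$ members of the second, then the first part is no larger than the second. We take $C$ large enough that $\delta s/4\ge2d$.

Call $Q\in\cQ$ \emph{rich} if it touches at least $\delta s/2$ paths of $\cP$. At least $\delta N/2$ members are rich, and at most $s$ of these are disjoint from $V(\cP)$. Assign to each other rich member a cut of the chain that it meets, and sort these members by their cuts. For large $C$, we can form $M$ consecutive groups of $\lceil\delta N/(3M)\rceil\le N/M$ of them. For $j<M$, let $Y_j$ be the cut assigned to the last member of group $j$. Split each path of $\cP$ just after its vertices in $Y_1,\dots,Y_{M-1}$.

Remove from group $j$ the at most $2s$ members that meet $Y_{j-1}$ or $Y_j$, ignoring $Y_0$ and $Y_M$. Each remaining member has a vertex strictly between these cuts and is connected in $U$, so it satisfies (ii). Next remove the members that touch at least $\delta s/4$ segments $P^i$ with $i\neq j$. By (ii) and the consequence of~\eqref{eq:sparse} above, there are at most $Ms$ of them. Let $\cQ_j$ be what is left. Its members are rich, so they satisfy (iii). Finally, $|\cQ_j|\ge\delta N/(3M)-(M+2)s\ge\delta N/(4M)$ when $C$ is large.
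\end{proof}

We finish by slicing a second time, in the other direction.

\begin{thm}\label{thm:tw}
There is a constant $c$, depending only on $k$, such that
\[
\tw(G)\le c\cdot\nabla(G).
\]
\end{thm}
\begin{proof}
Put
\[
\delta_1=\frac1{10hp},\qquad \alpha=\frac{\delta_1}4,\qquad \delta_2=\frac{\alpha^{hp}}{2hp},\qquad \beta=\frac{\alpha\delta_2^2}{16},\qquad \gamma=\frac{\beta^k}{2\cdot k!}.
\]
We choose integers $M$, $C_2$ and $C_1$ in this order, each sufficiently large in terms of $k$ and the previous ones. An event is \emph{negligible} if these choices make its probability smaller than any prescribed positive function of $k$. Let $s=C_2d$.

Suppose that $\tw(G)/d$ is large enough for Lemma~\ref{lem:pair} to apply with $C=C_1$. Let $(\cR,\cQ)$ be the resulting tight $\delta_1$-dense pair, and call the paths of $\cR$ \emph{rows}. Lemma~\ref{lem:slice} gives segments $R^1,\dots,R^M$ of each row $R$, and families $\cQ_1,\dots,\cQ_M$. For $1\le\sigma\le M$, let $\cR_\sigma$ be the packing of non-empty segments $R^\sigma$, so that $|\cR_\sigma|\ge\alpha|\cR|$. The \emph{slice} $\sigma$ is the set $V(\cR_\sigma)\cup V(\cQ_\sigma)$. The slices are pairwise disjoint. Call slice $\sigma$ \emph{flat} if it contains a linkage $\cP_\sigma$ of order $s$ such that $(\cP_\sigma,\cR_\sigma)$ is tight and $\delta_2$-dense.

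We will often use~\eqref{eq:sparse} in the following way. Take two lists of sets, each of length at least $s$, whose non-empty entries together form a packing. Then independent uniform entries of the two lists touch with probability at most $2d/s=2/C_2$. Similarly, two independent uniform rows touch with probability at most $(2d+1)/|\cR|$. Any union of $O_k(M^2)$ such events is negligible.

\medskip\noindent\emph{Case 1: At least half of the slices are not flat.}
We build an $H$-pattern. Choose a uniform row $R_v$ for each $v\in V(H)$. For each $e\in E(H)$, choose a uniform non-flat slice $\sigma_e$ and a uniform member $Q_e$ of $\cQ_{\sigma_e}$. The choices for different vertices and edges are independent. By Lemma~\ref{lem:slice}(iii), a given $Q_e$ touches all the chosen rows with probability at least $\alpha^h$. Conditioning on the rows and using Jensen's inequality, we see that this holds for all $e$ simultaneously with probability at least $\alpha^{hp}$.

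Say that $e=uv$ is \emph{served} if slice $\sigma_e$ contains a linkage of order $s$ from $N[R_u]$ to $N[R_v]$. If $e$ is not served, then fewer than $s$ members of $\cQ_{\sigma_e}$ touch both rows. Since $C_1$ is large, the event that $e$ is not served although $Q_e$ touches both rows is negligible.

For a served edge $e=uv$, tighten such a linkage along $\cR_{\sigma_e}$, making all choices depend only on $(\sigma_e,R_u,R_v)$. The result still lies in slice $\sigma_e$. Let $Y_e$ be a uniform path of it, chosen independently for different $e$. The following events are negligible:
\begin{itemize}
\item two of the slices $\sigma_e$ coincide, or two of the chosen rows touch;
\item two paths $Y_e,Y_f$ in different slices touch;
\item for some vertex $x$ of $H$ that is not an end of $e$, the path $Y_e$ touches a segment $R_x^\sigma$ with $\sigma\neq\sigma_e$.
\end{itemize}
For the second event we condition on the rows and slices. For the third we use that $R_x$ is independent of $(\sigma_e,Y_e)$. By the same independence, and because slice $\sigma_e$ is not flat, $Y_e$ touches $R_x^{\sigma_e}$ with probability at most $\delta_2$. Over all pairs $(e,x)$, this contributes at most $hp\delta_2=\alpha^{hp}/2$.

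So with positive probability all edges are served and none of these events occurs. The rows $R_v$ and the paths $Y_e$ then form an $H$-pattern, a contradiction.

\medskip\noindent\emph{Case 2: At least half of the slices are flat.}
For each flat slice $\sigma$, apply Lemma~\ref{lem:slice} to $(\cP_\sigma,\cR_\sigma)$ with $\delta_2$ and $M$. This gives segments $P^1,\dots,P^M$ of each $P\in\cP_\sigma$, and disjoint families $\cR_{\sigma,1},\dots,\cR_{\sigma,M}\subseteq\cR_\sigma$. Say that a row $R$ \emph{crosses} $P\in\cP_\sigma$ \emph{at position $j$} if $R^\sigma\in\cR_{\sigma,j}$ and $R^\sigma$ touches $P^j$.

A \emph{random column} is obtained by choosing a uniform flat slice $\sigma$ and then a uniform path $P\in\cP_\sigma$. By Lemma~\ref{lem:slice}, a uniform row crosses a random column with probability at least $\beta$. It crosses a given path at a given position with probability at most $1/M$.

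Choose independent uniform rows $R_1,\dots,R_k$. By Jensen's inequality, they all cross a random column at distinct positions with probability at least $\beta^k-k^2/M\ge\beta^k/2$. By symmetry, they cross it at increasing positions with probability at least $\gamma$. Now choose independent random columns $P_1,\dots,P_k$, in slices $\sigma_1,\dots,\sigma_k$. By Jensen's inequality again, with probability at least $\gamma^k$ the rows cross every one of these columns at increasing positions. The following events are negligible:
\begin{itemize}
\item two of the slices $\sigma_\ell$ coincide, or two of the chosen rows touch;
\item two columns in different slices touch;
\item a column $P_\ell$ touches a segment $R_i^\sigma$ with $\sigma\neq\sigma_\ell$;
\item for some $j\neq j'$, the segment $R_i^{\sigma_\ell}$ belongs to $\cR_{\sigma_\ell,j}$ and touches $P_\ell^{j'}$.
\end{itemize}
For the last event, the two lists form a packing by Lemma~\ref{lem:slice}(ii).

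Fix an outcome in which all crossings occur at increasing positions and none of these events occurs. Renumber the columns so that $\sigma_1<\dots<\sigma_k$. No two rows touch and no two columns touch. Moreover, $R_i$ and $P_\ell$ touch only through the two segments that witness their crossing.

Split each row $R_i$ into $k$ consecutive subpaths, so that the $\ell$-th contains $R_i^{\sigma_\ell}$. Split each column $P_\ell$ into $k$ consecutive subpaths, so that the $i$-th contains the segment at which $R_i$ crosses it. Let $X_{i,\ell}$ be the union of the $\ell$-th subpath of $R_i$ and the $i$-th subpath of $P_\ell$. These sets are connected and disjoint. By tightness, the rows and columns are induced paths. Hence distinct sets $X_{i,\ell}$ and $X_{i',\ell'}$ touch exactly when $|i-i'|+|\ell-\ell'|=1$. This is an induced model of $H$, a contradiction.
\end{proof}

Theorems~\ref{thm:density} and~\ref{thm:tw} together give Theorem~\ref{thm:main}.

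\section{Final remarks}\label{sec:ccl}

Planarity cannot be dropped from Theorem~\ref{thm:main}(ii), since grids exclude every non-planar graph as an induced minor and satisfy $\nabla<3$. In the proof, the fact that $H$ is a grid is used only in Case~2 of Theorem~\ref{thm:tw}.

Theorem~\ref{thm:main}(i) shows that for every fixed $H$, the $H$-induced-minor-free graphs with no $K_t$ minor are $O(t)$-degenerate, and hence $O(t)$-choosable. It would be interesting to know whether a weaker hypothesis suffices. Random bipartite graphs show that excluding a non-bipartite induced subgraph does not.

\begin{qn}
Let $H$ be a bipartite graph. Does every graph of average degree $d$ with no induced subgraph isomorphic to $H$ have a complete minor of order $\Omega_H(d)$?
\end{qn}

We made no attempt to optimize the constants, and the one in Theorem~\ref{thm:tw} is far from polynomial in $k$.

\begin{qn}
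Is there a polynomial $f$ such that $\tw(G)\le f(k)\cdot\had(G)$ for every graph $G$ that excludes the $k\times k$ grid as an induced minor?
\end{qn}

Finally, Gartland and Lokshtanov conjectured that graphs excluding a planar induced minor have balanced separators dominated by a bounded number of vertices~\cite{Gar23}. Our proof neither uses nor settles this conjecture, as Lemma~\ref{lem:key} gives a dominating set of bounded size only for brambles of bounded depth.

\end{document}
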